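\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{condl}{Condition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\cen}{\mathrm{C}}
\newcommand{\zen}{\mathrm{Z}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\la}{\lambda}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bW}{\mathbf{W}}
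\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gal}{\mathscr{G}}
\newcommand{\galh}{\mathscr{H}}
\newcommand{\type}[1]{\mathsf{#1}}

\title[Galois-equivariant McKay bijections]{Galois-equivariant McKay bijections from an isomorphism of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schaeffer Fry's theorem that most groups of Lie type satisfy the equivariance part of the inductive Galois--McKay conditions for the prime $2$ and for odd primes dividing $q-1$. The bijection comes from one equivariant isomorphism, defined over $\Q(\sqrt q)$, between the Hecke algebra of a maximal unipotent subgroup and the group algebra of a torus normalizer. An orbit count shows that it matches the characters of $\ell'$-degree.

\vspace{0.25cm}
\noindent\textit{Mathematics Classification Number:} 20C15, 20C33
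\end{abstract}

\maketitle

\section{Introduction}

Local-global conjectures predict that facts about the characters of a finite group $G$ can be read off from normalizers of its $\ell$-subgroups, where $\ell$ is a prime. The McKay--Navarro conjecture makes such a prediction about character values.

Put $K:=\Q(e^{2\pi i/|G|})$ and $\gal:=\mathrm{Gal}(K/\Q)$. Let $\galh_\ell\leqslant\gal$ consist of the automorphisms that raise all $\ell'$-roots of unity to some fixed power of $\ell$, and write $\irr_{\ell'}(X)$ for the irreducible characters of a group $X$ whose degree is prime to $\ell$. In its strong form, Navarro's conjecture \cite{Nav04} asks for an $\galh_\ell$-equivariant bijection $\irr_{\ell'}(G)\to\irr_{\ell'}(\norm_G(Q))$, where $Q$ is a Sylow $\ell$-subgroup. Navarro, Sp\"ath and Vallejo \cite{NSV20} reduced it to inductive conditions on quasisimple groups, the first of which is the following.

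\begin{condl}\label{cond}
For $Q$ a Sylow $\ell$-subgroup of the quasisimple group $G$, there exist an $\aut(G)_Q$-stable subgroup $M$ with $\norm_G(Q)\leqslant M<G$ and an $\aut(G)_Q\times\galh_\ell$-equivariant bijection $\irr_{\ell'}(G)\to\irr_{\ell'}(M)$ that preserves the underlying character of $\zen(G)$.
\end{condl}

Let $d_\ell(q)$ be the order of $q$ modulo $\ell$, or modulo $4$ when $\ell=2$. Our purpose is to give a simpler proof of the main theorem of \cite{SF22}.

\begin{thml}[Schaeffer Fry]\label{thm:main}
Let $G$ be a simply connected group of Lie type over $\F_q$, not of type $\type A_n$ and not a Suzuki or Ree group, and let $\ell\nmid q$ be a prime. Condition \ref{cond} holds for $G$ and $\ell$ in each of the following cases:
\begin{enumerate}[label=(\arabic*)]
\item $d_\ell(q)=1$, unless $\ell=3$ and $G=\type G_2(q)$ with $q\equiv4,7\pmod 9$;
\item $\ell=2$ and $d_2(q)=2$, unless $G$ is $\type D_n(q)$ or ${}^2\type D_n(q)$ with $n\geq4$.
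\end{enumerate}
\end{thml}

The proof in \cite{SF22} starts from the bijections of Malle and Sp\"ath \cite{Mal07,MS16}, which depend on a choice of extension map. It then applies the formula of \cite{SF19} for the Galois action on Howlett--Lehrer labels. That formula involves three correction terms, each of which has to be analyzed. The later work for $\ell=2$ in \cite{RSF22,RSF25} builds on this method. For odd primes, see the criterion in \cite{RSST25}, which also uses extension maps, and \cite{Ruh26} for type $\type C$.

We compare algebras instead of labels. Let $T$ be a maximally split torus of $G$, let $N$ be the corresponding torus normalizer, and let $e$ be the idempotent of the trivial character of the standard maximal unipotent subgroup $U$.

\begin{thml}\label{thm:iso}
Let $G$ be as in Theorem \ref{thm:main}, with $q>2$. There is a $K$-algebra isomorphism $\Psi\colon eKGe\to KN$ such that $\Psi(te)=t$ for $t\in T$. It commutes with the standard diagonal, field and graph automorphisms, and with every $\sigma\in\gal$ that fixes $\sqrt q$.
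\end{thml}

Counting orbits on $U$ gives $\chi(1)\equiv\chi(e)\pmod\ell$, so $\Psi$ matches the characters of $\ell'$-degree. This proves Theorem \ref{thm:main} at once when $\ell$ is odd or $q\equiv1\pmod8$. The other cases with $\ell=2$ follow from a parity lemma, a comparison of two torus normalizers, and a direct argument for symplectic groups. We need no extension maps, no result of \cite{SF19,SF22,MS16}, and no classification of the Harish-Chandra series that contain $\ell'$-characters.

Besides standard structure theory and Deligne--Lusztig theory, we quote three results. The first is Malle's theorem on Sylow normalizers (Theorem \ref{thm:malle}). The second consists of the theorems of Lusztig and Benson--Curtis on Iwahori--Hecke algebras (Theorem \ref{thm:hecke}). The third, used only for $\Sp_{2n}(q)$ and $\ell=2$, is Malle's ordinary McKay bijection (Theorem \ref{thm:malleC}), which makes no reference to Galois automorphisms. Both theorems of Malle are also inputs to \cite{SF22}.

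The ideas behind Theorem \ref{thm:iso} have clear precedents. The relations in $eKGe$ are due to Yokonuma \cite{Yok67}, and the decomposition we use goes back to \cite{HK80,HL80}. The closest earlier work is \cite[\S34]{Lus05}, where Lusztig uses the asymptotic ring to compare a monodromic form of this algebra with a group algebra. For classical types, Liwski and Mereb \cite{LM24} compare $eKGe$, $N$ and a split form of $N$ by Tits deformation. What we add is to carry out the construction with $N$ itself, equivariantly, over $\Q(\sqrt q)$ and including twisted groups, and to deduce Theorem \ref{thm:main} from it.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation and proves the parity lemma. We prove Theorem \ref{thm:iso} in Section \ref{sec:iso} and derive the bijection with $N$ in Section \ref{sec:principal}. Section \ref{sec:C} treats $\Sp_{2n}(q)$ for $\ell=2$, and Section \ref{sec:rest} the remaining groups with $q\equiv3\pmod4$.

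\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{The Groups and Their Subgroups}
Let $G=\bG^F$, where $\bG$ is simple and simply connected in characteristic $p$, not of type $\type A$, and $F$ is a standard Frobenius endomorphism over $\F_q$. We regard $\type B_2$ as $\type C_2$. The hypotheses of Theorem \ref{thm:main} force $q>2$, and we assume this throughout. Note that $K$ contains $i$ and $v:=\sqrt q$.

Let $\bT$ be the standard maximal torus, with Weyl group $\bW$. Put $T:=\bT^F$, $N:=\norm_\bG(\bT)^F$ and $W:=N/T=\bW^F$. The $F$-orbits on the roots of $\bG$ form the relative root system $\Phi$, with positive roots $\Phi^+$ and base $\Delta$. Each orbit $\alpha$ consists of $|\alpha|\leq3$ mutually orthogonal roots. Let $U_\alpha$ be its root subgroup, so that $U=\prod_{\alpha\in\Phi^+}U_\alpha$, and put
\[G_\alpha:=\langle U_\alpha,U_{-\alpha}\rangle\cong\SL_2(q^{|\alpha|}),\qquad T_\alpha:=T\cap G_\alpha,\qquad N^\alpha:=(N\cap G_\alpha)\setminus T.\]
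Thus $N^\alpha$ is a coset of $T_\alpha$ lifting the reflection $s_\alpha$. For $n$ in $N$ or $W$, let $I(n):=\{\alpha\in\Phi^+\mid n\alpha\notin\Phi^+\}$. Its lengths in $W$ and in $\bW$ are $l(n):=|I(n)|$ and $L(n):=\sum_{\alpha\in I(n)}|\alpha|$.

Let $D$ be the set of standard field and graph endomorphisms of $\bG$ that commute with $F$, including the exceptional ones for $\type C_2$, $\type F_4$ and $\type G_2$. Let $A\leqslant\aut(G)$ be generated by $D$ and the diagonal automorphisms induced by $\bT$. Then $\aut(G)=\mathrm{Inn}(G)A$ by \cite[Theorem 2.5.1]{GLS98}. The group $A$ stabilizes $T$, $N$ and $U$, and permutes the subgroups $U_\alpha$.

\begin{lemma}\label{lem:frattini}
Suppose that $\norm_G(Q)\leqslant M$ and that $M$ is stable under some $A'\leqslant\aut(G)$ with $\aut(G)=\mathrm{Inn}(G)A'$. Then $M$ is $\aut(G)_Q$-stable, and every $A'$-equivariant bijection $\irr_{\ell'}(G)\to\irr_{\ell'}(M)$ is $\aut(G)_Q$-equivariant.
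\end{lemma}
\begin{proof}
Write an element of $\aut(G)_Q$ as $\mathrm{ad}(g)\gamma$ with $\gamma\in A'$. Then $\gamma(Q)={}^mQ$ for some $m\in M$. Hence $gm\in\norm_G(Q)$, and $g\in M$.
\end{proof}

\begin{theorem}[{\cite[Theorems 5.14 and 5.19]{Mal07}}]\label{thm:malle}
For $\ell\neq p$, the normalizer in $G$ of a Sylow $d_\ell(q)$-torus contains the normalizer of a Sylow $\ell$-subgroup, unless $\ell=3$ and $G=\type G_2(q)$ with $q\equiv2,4,5,7\pmod9$, or $\ell=2$ and $G=\Sp_{2n}(q)$ with $q\equiv\pm3\pmod8$.
\end{theorem}

When $d_\ell(q)=1$, this torus normalizer is $N$.

\subsection{Stabilizers of Characters of $T$}
For $\la\in\irr(T)$, let $N_\la$ and $W_\la$ be its stabilizers, and put $\Phi_\la:=\{\alpha\in\Phi\mid T_\alpha\leqslant\ker\la\}$. This is a root system, whose Weyl group $R_\la$ is normal in $W_\la$. Let $\Delta_\la$ be the base of $\Phi_\la^+:=\Phi_\la\cap\Phi^+$. Call an element $c$ of $N$ or $W$ \emph{$\la$-positive} if $c\Phi_\la^+\subseteq\Phi^+$, that is, if $c\Phi_\la^+=\Phi^+_{{}^c\la}$. Each coset $wR_\la$ contains exactly one such element. The $\la$-positive elements of $W_\la$ form a complement $C_\la$ to $R_\la$.

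We recall the dual description (see \cite[Chapter 13]{DM91} and \cite{Bon05}). Let $\bT^*$ be the dual torus in the adjoint group $\bG^*$. For $x\in\bT^*$, the stabilizer is $\bW_x=\bR_x\rtimes\bC_x$, where $\bR_x$ is the Weyl group of the roots $\beta$ with $\beta^\vee(x)=1$, and $\bC_x$ stabilizes the positive ones among them. The group $\bC_x$ embeds in the fundamental group of $\bG^*$. If $\la$ corresponds to $x$, this embedding commutes with $F$, the set $\Phi_\la$ consists of the $F$-orbits of these roots, and $W_\la,R_\la,C_\la$ are the groups of $F$-fixed points of $\bW_x,\bR_x,\bC_x$.

\begin{lemma}\label{lem:parity}
Assume that $q$ is odd and $\bG$ is not of type $\type C$.
\begin{enumerate}[label=(\alph*)]
\item In type $\type E_6$, if $x\neq1$ and $[\bW:\bW_x]$ is odd, then $\bW_x=\bR_x$ has type $\type D_5$.
\item If $[W:W_\la]$ is odd, then $C_\la$ is a $2$-group and $L(c)$ is even for all $c\in C_\la$.
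\end{enumerate}
\end{lemma}
\begin{proof}
(a) As $|\bC_x|$ divides $3$, the order of $\bR_x$ is divisible by $2^7$. A proper subsystem of $\type E_6$ lies in $\type D_5$, $\type A_5+\type A_1$ or $3\type A_2$, so $\bR_x$ has type $\type D_5$. This is a maximal subgroup of index $27$, whence $\bW_x=\bR_x$.

(b) Let $\la$ correspond to $x$, and let $P$ be a Sylow $2$-subgroup of $W$ fixing $x$. For $\type G_2$, $\type F_4$, $\type E_8$ and ${}^3\type D_4$, the fundamental group has no nontrivial $F$-fixed point, so $C_\la=1$. In type $\type E_6$ we have $[\bW:W]\in\{1,45\}$, so $C_\la=1$ by (a). In type $\type E_7$ we have $-1\in P$, so $x^2=1$. The involutions of $\bG^*$ have centralizers $\type A_1\type D_6$, $\type A_7.2$ and $\type E_6\type T_1.2$ \cite[Table 4.3.1]{GLS98}, for which $[\bW:\bW_x]$ is $63$, $36$ and $28$. So again $C_\la=1$.

For $\type B_n$, $\type D_n$ and ${}^2\type D_n$, write $x=\pm(x_1,\dots,x_n)$, with $n\geq3$ and $\bW$ acting by permutations and inversions. An element of $P$ that leaves some coordinate alone fixes the tuple itself, not just up to sign. The even sign changes form a normal $2$-subgroup of $W$, so they lie in $P$. Hence every $x_j$ is $\pm1$. Let $n_+$ and $n_-$ count the two values. Then $\bC_x$ is a $2$-group, generated by a double sign change (in type $\type D$, if $n_+n_-\neq0$) and, if $n_+=n_-$, by a product of $n_+$ transpositions exchanging the two sets of coordinates. So an element of odd length must exchange the two sets, and can exist only if $n_+=n_-$ is odd. For ${}^2\type D_n$, no element of $W$ exchanges the sets, since $W$ fixes a coordinate axis. In the untwisted cases with $n$ even, $P$ contains $n/2$ disjoint transpositions. Each fixes the tuple, so $n_+$ is even.
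\end{proof}

\subsection{Iwahori--Hecke Algebras}
A \emph{quasi-split system} is a pair $(R,L_R)$, where $R$ is the Coxeter group of fixed points of a diagram automorphism (possibly trivial) of a finite Weyl group, and $L_R$ is the restriction of the length function of that group. Its Iwahori--Hecke algebra $\cH(R)$ over $\Q(v)$ has a basis $(b_r)_{r\in R}$ such that, for each simple reflection $s$,
\begin{equation}\label{eq:IH}
b_rb_s=b_{rs}\quad\text{if }rs>r,\qquad b_s^2=1+(v^{L_R(s)}-v^{-L_R(s)})\,b_s.
\end{equation}
For example, $R_\la=\bR_x^F$ is quasi-split, with $L_R(s_\alpha)=|\alpha|$ for $\alpha\in\Delta_\la$.

\begin{theorem}[Lusztig, Benson--Curtis]\label{thm:hecke}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There are $\Q(v)$-algebra isomorphisms $\phi\colon\cH(R)\to\Q(v)R$, one for each quasi-split system, that commute with all weight-preserving isomorphisms of Coxeter systems.
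\item The irreducible characters of $\cH(R)$ of odd degree take rational values on the elements $v^{L_R(r)}b_r$.
\end{enumerate}
\end{theorem}

Part (a) is Lusztig's isomorphism \cite{Lus81}, in the form of \cite[Chapters 15 and 16, 18.9, 18.12(a), 20.1]{Lus03}; see also \cite[\S2]{Gec11}. Both algebras are semisimple, and each maps isomorphically onto the asymptotic algebra by an explicit formula in the Kazhdan--Lusztig structure constants. These depend only on the weighted Coxeter system, which gives the compatibility with isomorphisms. For (b), see \cite{BC72} and \cite[9.3.4, 9.3.5]{GP00}: for irreducible $R$, the only characters that may involve square roots of the parameters have degree $2$, $512$ or $4096$.

\section{The Algebra $eKGe$ and the Isomorphism $\Psi$}\label{sec:iso}

Put $Y:=eKGe$. By the Bruhat decomposition, the elements $a_n:=v^{L(n)}ene$, for $n\in N$, form a basis of $Y$. We identify $KT$ with a subalgebra of $Y$ by $t\mapsto a_t$. Write $e_\la\in KT$ for the primitive idempotent of $\la\in\irr(T)$, and put $e_\alpha:=|T_\alpha|^{-1}\sum_{t\in T_\alpha}t$. Yokonuma's relations are
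\begin{align}
a_ma_n&=a_{mn}&&\text{if }l(mn)=l(m)+l(n),\label{eq:braid}\\
a_n^2&=a_{n^2}+(v^{|\alpha|}-v^{-|\alpha|})\,a_ne_\alpha&&\text{if }\alpha\in\Delta\text{ and }n\in N^\alpha.\label{eq:quad}
\end{align}
The first holds because $UmUnU=UmnU$. For the second, $a_n^2=\sum_{u\in U_\alpha}enune$, and in $G_\alpha\cong\SL_2(q^{|\alpha|})$ the elements $nun$ with $u\neq1$ meet each double coset $U_\alpha ntU_\alpha$, $t\in T_\alpha$, exactly once. Note that $a_ne_\la=e_{{}^n\la}a_n$, and that $e_\alpha e_\la$ is $e_\la$ if $\alpha\in\Phi_\la$ and $0$ otherwise.

\begin{lemma}\label{lem:positive}
Let $c\in N$ be $\la$-positive, and put $\mu:={}^c\la$. For all $n\in N$,
\[a_na_ce_\la=a_{nc}e_\la\qquad\text{and}\qquad e_\mu a_ca_n=e_\mu a_{cn}.\]
In particular, $y\mapsto a_cya_{c^{-1}}$ is an algebra isomorphism $e_\la Ye_\la\to e_\mu Ye_\mu$ that sends $a_ne_\la$ to $a_{cnc^{-1}}e_\mu$ for $n\in N_\la$.
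\end{lemma}
\begin{proof}
We prove the first identity by induction on $l(c)$, the case $c\in T$ being clear. Write $c=c'c''$ with $c''\in N^\alpha$, $\alpha\in\Delta$ and $l(c')<l(c)$. Then $\alpha\in I(c)$, so $\alpha\notin\Phi_\la$. Hence $c''$ is $\la$-positive and $c'$ is ${}^{c''}\!\la$-positive. By induction, $a_na_ce_\la=a_ma_{c''}e_\la$, where $m:=nc'$. If $l(mc'')>l(m)$, we are done by \eqref{eq:braid}. Otherwise $a_m=a_{mc''^{-1}}a_{c''}$, and we are done by \eqref{eq:quad}, since $e_\alpha e_\la=0$.

The element $c^{-1}$ is $\mu^{-1}$-positive. The second identity follows from the first one for $c^{-1}$ by applying the anti-automorphism $a_n\mapsto a_{n^{-1}}$. The last assertion follows from the two identities.
\end{proof}

\begin{lemma}\label{lem:reflection}
Let $\widetilde R_\la:=\langle N^\alpha\mid\alpha\in\Phi_\la\rangle$, and for $r\in R_\la$ choose a lift $\tilde r\in\widetilde R_\la$. The elements $\tilde re_\la\in KN$ and $b_{r,\la}:=a_{\tilde r}e_\la\in Y$ do not depend on the lift. The former span a copy of $KR_\la$. The latter satisfy \eqref{eq:IH}, and so span a copy $\cH_\la$ of $K\otimes_{\Q(v)}\cH(R_\la)$.
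\end{lemma}
\begin{proof}
Modulo $T_0:=\langle T_\alpha\mid\alpha\in\Phi_\la\rangle$, the cosets $N^\alpha$ become involutions $x_\alpha$ with $x_\alpha x_{\alpha'}x_\alpha=x_{s_\alpha\alpha'}$. These are defining relations for $R_\la$ \cite[Theorem 2.4.3]{Car72}. Hence $\widetilde R_\la\cap T=T_0\leqslant\ker\la$, which proves the first two claims.

Let $\alpha\in\Delta_\la$. If $\alpha\in\Delta$, then the relations \eqref{eq:IH} for $s_\alpha$ are immediate from \eqref{eq:braid} and \eqref{eq:quad}, since in both $R_\la$ and $W$ the condition $rs_\alpha>r$ means $r\alpha\in\Phi^+$. In general, the fundamental chamber of $\Phi_\la$ is tiled by chambers of $\Phi$, and one of them has $\alpha^\perp$ as a wall. So there is a $\la$-positive $c$ with $c\alpha\in\Delta$. Conjugating by $c$ as in Lemma \ref{lem:positive} reduces us to the case $\alpha\in\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
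Let $\phi_\la\colon\cH_\la\to KR_\la e_\la$ be the isomorphism given by Theorem \ref{thm:hecke}(a). If $c$ is $\la$-positive, then $a_cb_{r,\la}=a_{c\tilde r}e_\la$ by Lemma \ref{lem:positive}. Therefore
\[Y=\bigoplus_{\la,c}a_c\cH_\la\qquad\text{and}\qquad KN=\bigoplus_{\la,c}c\,KR_\la e_\la,\]
where $\la$ runs over $\irr(T)$ and $c$ over the $\la$-positive elements of $N$ modulo $T$. Define a linear bijection by
\[\Psi(a_ch):=c\,\phi_\la(h)\qquad(h\in\cH_\la,\ c\text{ $\la$-positive}).\]
It does not depend on the representatives $c$, and it is the identity on $KT$.

Let $c'$ be $\mu$-positive and $h'\in\cH_\mu$. The products $a_{c'}h'\cdot a_ch$ and $c'\phi_\mu(h')\cdot c\phi_\la(h)$ both vanish unless $\mu={}^c\la$. In that case $c'c$ is $\la$-positive, and conjugation by $c$ is an isomorphism of weighted Coxeter systems $R_\la\to R_\mu$. Put $h'':=a_{c^{-1}}h'a_c\in\cH_\la$. By Lemma \ref{lem:positive} and Theorem \ref{thm:hecke}(a), we have $\phi_\la(h'')=c^{-1}\phi_\mu(h')c$, and so
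\[\Psi(a_{c'}h'\cdot a_ch)=\Psi(a_{c'c}h''h)=c'c\,\phi_\la(h'')\phi_\la(h)=c'\phi_\mu(h')\cdot c\phi_\la(h).\]
Thus $\Psi$ is multiplicative.

An automorphism $\gamma\in A$ sends $a_n$ to $a_{\gamma(n)}$. It carries $\la$-positive elements, $\widetilde R_\la$ and the weighted system $R_\la$ to their counterparts for ${}^\gamma\la$. So it commutes with $\Psi$, by Theorem \ref{thm:hecke}(a). Finally, let $\sigma\in\gal$ fix $v$, and let it act on coefficients. It fixes each $a_n$ and sends $e_\la$ to $e_{\la^\sigma}$. Since $\Phi_{\la^\sigma}=\Phi_\la$ and $\phi$ is defined over $\Q(v)$, it also commutes with $\Psi$.
\end{proof}

\section{The Bijection for the Principal Series}\label{sec:principal}

Restriction to $Y$ is a bijection from $\{\chi\in\irr(G)\mid\chi(e)\neq0\}$ to the irreducible characters of $Y$. We therefore obtain a bijection
\[\Omega\colon\{\chi\in\irr(G)\mid\chi(e)\neq0\}\to\irr(N),\qquad\Omega(\chi)\circ\Psi=\chi|_Y,\]
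with $\Omega(\chi)(1)=\chi(e)$. By Theorem \ref{thm:iso}, it commutes with $A$ and with the stabilizer of $v$ in $\gal$. It preserves central characters, since $\zen(G)\leqslant T$.

\begin{lemma}\label{lem:congruence}
Let $\ell\mid q-1$. If $\ell=2$ and $\bG$ has type $\type C$, assume that $q\equiv1\pmod4$. Then $\chi(1)\equiv\chi(e)\pmod\ell$ for all $\chi\in\irr(G)$. Hence $\Omega$ restricts to a bijection $\irr_{\ell'}(G)\to\irr_{\ell'}(N)$.
\end{lemma}
\begin{proof}
The Sylow $\ell$-subgroup $T_\ell$ of $T$ acts on each $U_\alpha\cong\F_{q^{|\alpha|}}$ by scalars, and this action is nontrivial. Indeed, $T_\alpha$ acts through squares, which suffices if $\ell$ is odd or $q\equiv1\pmod4$. Otherwise $\Phi$ is not of type $\type C$, so some Cartan integer $\langle\alpha,\alpha'^\vee\rangle$ is odd, and the involution of $T_{\alpha'}$ inverts $U_\alpha$.

Thus $\cen_U(T_\ell)=1$, and every $T_\ell$-orbit on $U\setminus\{1\}$ has length divisible by $\ell$. It follows that $|U|\chi(e)=\sum_{u\in U}\chi(u)\equiv\chi(1)\pmod\ell$. As $|U|\equiv1\pmod\ell$, we are done.
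\end{proof}

\begin{corollary}\label{cor:generic}
Theorem \ref{thm:main} holds, with $M=N$, if $\ell$ is odd or $q\equiv1\pmod8$.
\end{corollary}
\begin{proof}
Here $q$ is a square in $\Q_\ell$. Since $\galh_\ell$ is the decomposition group of $\ell$ in $\gal$, it fixes $v$. Apply Lemma \ref{lem:congruence}, Theorem \ref{thm:malle} and Lemma \ref{lem:frattini}.
\end{proof}

Outside type $\type C$, the sign of $v$ has no effect on characters of odd degree.

\begin{proposition}\label{prop:sign}
If $q$ is odd and $\bG$ is not of type $\type C$, then $\Omega\colon\irr_{2'}(G)\to\irr_{2'}(N)$ is $A\times\gal$-equivariant.
\end{proposition}
\begin{proof}
Let $\sigma\in\gal$ with $v^\sigma=-v$, and put $\Psi':=\sigma\Psi\sigma^{-1}$. This is another $K$-algebra isomorphism $Y\to KN$ that is the identity on $KT$. It suffices to show that $\theta\circ\Psi=\theta\circ\Psi'$ for each $\theta\in\irr_{2'}(N)$.

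Let $X$ be a module affording $\theta$, and choose $\la$ with $e_\la X\neq0$. Then $[W:W_\la]$ and $\dim e_\la X$ are odd. Let $\rho$ and $\rho'$ be the representations of $e_\la Ye_\la$ on $e_\la X$ given by $\Psi$ and $\Psi'$. A simple $Y$-module not killed by $e_\la$ is determined by its $e_\la$-part, so we need only show that $\rho\cong\rho'$. The algebra $e_\la Ye_\la$ is generated by $\cH_\la$ and the elements $a_ce_\la$, where $c\in N_\la$ is $\la$-positive. For such $c$, the length $L(c)$ is even by Lemma \ref{lem:parity}(b). So $\sigma$ fixes $a_c$, and
\begin{equation}\label{eq:same}
\rho(a_ce_\la)=\rho'(a_ce_\la).
\end{equation}

As $C_\la$ is a $2$-group and $\dim e_\la X$ is odd, $R_\la$ acts irreducibly on $e_\la X$. Its character $\psi$ is rational, since $R_\la$ is a Weyl group. For $r\in R_\la$, both $L_R(r)$ and $L(r)$ have the parity given by the sign of $r$ in $\bW$. Hence $y:=v^{L_R(r)}b_{r,\la}$ is a rational multiple of $e\tilde re\,e_\la$. It follows that $\Psi'(y)$ is obtained from $\Psi(y)\in\Q(v)R_\la e_\la$ by applying $\sigma$ to the coefficients in $\Q(v)$. So $\operatorname{tr}\rho'(y)=(\operatorname{tr}\rho(y))^\sigma$, and this equals $\operatorname{tr}\rho(y)$ by Theorem \ref{thm:hecke}(b).

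Thus some conjugate $\rho''$ of $\rho'$ agrees with $\rho$ on $\cH_\la$. By Schur's lemma, $\rho''(a_ce_\la)=z(c)\rho(a_ce_\la)$ for a linear character $z$ of $C_\la$. Taking determinants and using \eqref{eq:same} gives $z^{\psi(1)}=1$. Since $\psi(1)$ is odd and $C_\la$ is a $2$-group, $z=1$ and $\rho''=\rho$.
\end{proof}

\begin{corollary}\label{cor:five}
Theorem \ref{thm:main} holds, with $M=N$, if $\ell=2$, $q\equiv1\pmod4$ and $\bG$ is not of type $\type C$.
\end{corollary}
\begin{proof}
Combine Proposition \ref{prop:sign} with Theorem \ref{thm:malle} and Lemma \ref{lem:frattini}.
\end{proof}

\section{Symplectic Groups and the Prime $2$}\label{sec:C}

In this section $G=\Sp_{2n}(q)$ with $q$ odd. We show that Galois automorphisms act on odd-degree characters as diagonal automorphisms do, so that an ordinary equivariant bijection is already Galois-equivariant. This action was determined by other means in \cite{SFT23}, and the behavior of unipotent classes under power maps was studied in \cite{TZ04}.

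\begin{lemma}\label{lem:C}
Let $n\geq1$, let $\sigma\in\gal$ raise roots of unity to the power $k$, and let $\delta$ be a symplectic similitude of $\F_q^{2n}$ with multiplier $k\bmod p$. Then $\chi^\sigma(g)=\chi(\delta g\delta^{-1})$ for all $\chi\in\irr_{2'}(G)$ and $g\in G$.
\end{lemma}
\begin{proof}
Let $\chi$ lie in the Lusztig series of $x\in G^*=\operatorname{SO}_{2n+1}(q)$. The index $[G^*:\cen_{G^*}(x)]$ is odd, because its $p'$-part divides $\chi(1)$. Also $x$ is conjugate to $x^{-1}$, because $-1\in\bW$. Hence $x^2=1$.

Let $g=su$ be the Jordan decomposition, so that $\chi^\sigma(g)=\chi(s^ku^k)$. Let $z\in G$ act trivially on $\ker(s^2-1)$ and as $s$ on its orthogonal complement. Then $\bL:=\cen_\bG(z)$ is an $F$-stable Levi subgroup containing $\cen_\bG(s)=\cen_\bG(s^k)$. By the character formula \cite[Proposition 12.2]{DM91}, $\chi$ agrees with its Lusztig restriction ${}^*R^\bG_\bL\chi$ at both $s^ku^k$ and $su^k$. The constituents of ${}^*R^\bG_\bL\chi$ lie in series labeled by conjugates of $x$ \cite[Proposition 15.7]{CE04}, so their central characters have order at most $2$. Since $k$ is odd, $s^k=sz^{k-1}$, where $z^{k-1}$ is a square in $\zen(\bL)^F$. Therefore $\chi(s^ku^k)=\chi(su^k)$.

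It remains to see that $su^k$ and $\delta g\delta^{-1}$ are conjugate in $G$. By \cite{Wal63} (see also \cite[IV.2]{SS70}), the class of $su$ is determined by its class in $\GL_{2n}(q)$ together with the isometry types of certain symmetric forms. There is one form for each sign $\epsilon$ and each even $j$. It is induced by $\langle y,(u-u^{-1})^{j-1}y'\rangle$ on the multiplicity space of the Jordan blocks of size $j$ in the $\epsilon$-eigenspace of $s$. Replacing $u$ by $u^k$ preserves the $\GL_{2n}(q)$-class and multiplies this form by $k^{j-1}$. Conjugating by $\delta$ preserves that class and multiplies the form by $k$. The two factors differ by a square.
\end{proof}

\begin{theorem}[{\cite[Theorems 4.10 and 4.11]{Mal08}}]\label{thm:malleC}
Let $n\geq2$ and let $q$ be an odd power of $p$. Put $M:=\Sp_n(q)\wr2$ if $n$ is a power of $2$. Otherwise put $M:=\Sp_{2m}(q)\times\Sp_{2(n-m)}(q)$, where $m$ is the largest power of $2$ below $n$. For a suitable Sylow $2$-subgroup $Q$, the group $M$ is $\aut(G)_Q$-stable and contains $\norm_G(Q)$, and there is an $\aut(G)_Q$-equivariant bijection $\irr_{2'}(G)\to\irr_{2'}(M)$ preserving central characters.
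\end{theorem}

\begin{corollary}\label{cor:C}
Theorem \ref{thm:main} holds for $G=\Sp_{2n}(q)$ and $\ell=2$.
\end{corollary}
\begin{proof}
By Corollary \ref{cor:generic}, we may assume that $q\not\equiv1\pmod8$, so that Theorem \ref{thm:malleC} applies. Given $\sigma\in\gal$, choose $\delta$ as in Lemma \ref{lem:C} preserving the two summands that define $M$. In the wreath product case, choose it to commute with the swap $\tau$. An odd-degree character of $M$ is a product of odd-degree characters of the two factors, or an extension of such a product $\mu\otimes\mu$ with values $\pm\mu(g_1g_2)$ at $(g_1,g_2)\tau$. So by Lemma \ref{lem:C}, $\sigma$ acts as $\delta$ on both $\irr_{2'}(G)$ and $\irr_{2'}(M)$. After multiplying $\delta$ by an element of $M$, we may assume that it normalizes $Q$. Hence the bijection of Theorem \ref{thm:malleC} commutes with $\sigma$.
\end{proof}

\section{The Remaining Groups with $\ell=2$ and $q\equiv3\pmod4$}\label{sec:rest}

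Now let $q\equiv3\pmod4$, and let $G$ be of type $\type B_n$ $(n\geq3)$, $\type G_2$, ${}^3\type D_4$, $\type F_4$, $\type E_6$, ${}^2\type E_6$, $\type E_7$ or $\type E_8$. Proposition \ref{prop:sign} still applies, but $N$ need not contain a Sylow $2$-subgroup. We therefore compare $N$ with a second torus normalizer.

For $w\in\bW$, let $\dot w$ be the product of the Chevalley elements $n_\beta(1)$ along a reduced word for $w$. It does not depend on the word \cite{Tit66}. For the longest element $w_0$, the lift $\dot w_0$ is fixed by $D$ and by $F$. Put
\[F_1:=\mathrm{ad}(\dot w_0)\circ F,\qquad G_1:=\bG^{F_1},\qquad T_1:=\bT^{F_1},\qquad N_1:=\norm_\bG(\bT)^{F_1}.\]
The twist by $w_0$ is regular for the eigenvalue $-1$. So $\bT$ is the centralizer of a Sylow $2$-torus of $(\bG,F_1)$, and $N_1$ contains a Sylow $2$-normalizer of $G_1$ by Theorem \ref{thm:malle}.

Choose $g\in\bG$ with $g^{-1}F(g)=\dot w_0$. Conjugation by $g$ maps $G_1$ onto $G$, fixes the center pointwise, and matches the diagonal automorphisms of the two groups. It also matches the actions of each $\gamma\in D$ up to inner automorphisms, because $\gamma(g)g^{-1}\in G$.

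Call a bijection $\irr_{2'}(N)\to\irr_{2'}(N_1)$ \emph{admissible} if it preserves characters of $\zen(G)$ and commutes with $\gal$, with $D$, and with the matched diagonal automorphisms. By Proposition \ref{prop:sign} and Lemma \ref{lem:frattini}, an admissible bijection yields Condition \ref{cond} with $M={}^gN_1$.

\begin{proposition}\label{prop:minusone}
An admissible bijection exists if $\bG$ is not of type $\type E_6$.
\end{proposition}
\begin{proof}
Here $w_0=-1$, and $\dot w_0$ centralizes $V:=\langle\dot s_\alpha\mid\alpha\in\Delta\rangle$. So $N=TV$ and $N_1=T_1V$. The groups $T$ and $T_1$ are direct products of cyclic groups indexed by $\alpha\in\Delta$, of orders $q^{|\alpha|}-1\equiv2$ and $q^{|\alpha|}+1\equiv0\pmod4$ respectively. They have the same $2$-torsion subgroup $H=V\cap\bT$, generated by the elements $h_\alpha:=\dot s_\alpha^2$. We have $T=T^2\times H$ and $H\leqslant T_1^2$, and the map $t\mapsto t^{(q^3+1)/2}$ identifies $T_1/T_1^2$ with $H$. Hence
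\[N/T^2\cong V\qquad\text{and}\qquad N_1/T_1^2\cong H\rtimes W.\]
An odd-degree character of $N$ or $N_1$ lies over a character $\la$ of the torus whose stabilizer contains a Sylow $2$-subgroup of $W$, and so contains $-1$. Thus $\la^2=1$, and it suffices to compare the two quotients.

Define $\Xi\colon K[H\rtimes W]\to KV$ to be the identity on $H$ and to send
\[s_\alpha\mapsto\dot s_\alpha\Bigl(\frac{1+h_\alpha}2+i\,\frac{1-h_\alpha}2\Bigr)\qquad(\alpha\in\Delta).\]
These images have square $1$ and act on $H$ as the $s_\alpha$ do. Regard $\la\in\irr(H)$ as a character of $T/T^2$, with idempotent $e_\la\in KH$. Multiplying the images along any reduced word for $w\in W$ gives
\begin{equation}\label{eq:Xi}
\Xi(we_\la)=i^{\,|I(w)\setminus\Phi_\la|}\,\dot we_\la.
\end{equation}
So the braid relations hold, and $\Xi$ is an algebra isomorphism. We claim that $\theta\mapsto\theta\circ\Xi$ is admissible.

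Let $\theta\in\irr_{2'}(V)$. Then $\theta(\dot we_\la)=0$ unless $w\in W_\la$ and $[W:W_\la]$ is odd. In that case write $w=cr$ with $c\in C_\la$ and $r\in R_\la$. The length of $r$ in $R_\la$ is $|I(w)\cap\Phi_\la|$, and it has the parity of $l(r)$. As every $|\alpha|$ is odd, Lemma \ref{lem:parity}(b) gives
\[|I(w)\setminus\Phi_\la|\equiv l(c)\equiv L(c)\equiv0\pmod2.\]
So only rational factors in \eqref{eq:Xi} contribute, and the bijection commutes with $\gal$.

The members of $D$ permute the elements $\dot s_\alpha$, so they commute with $\Xi$. Outer diagonal automorphisms occur only for $\type B_n$ and $\type E_7$, where they form a single class modulo inner ones. Let $y$ be a coweight outside the coroot lattice, and let $\zeta\in\F_{q^2}^\times$ have order $q+1$. This class is represented by $y(-1)$ on $G$ and by $y(\zeta)$ on $G_1$. On the quotients above, both fix $H$ pointwise and multiply the generator indexed by $\alpha$ by $h_\alpha^{\langle\alpha,y\rangle}$. So $\Xi$ matches them.

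Finally, $|\zen(G)|\leq2$ and $G$ is perfect. Taking determinants shows that the members of $\irr_{2'}(G)$, and hence those of $\irr_{2'}(N)$, are trivial on $\zen(G)$. So are those of $\irr_{2'}(N_1)$, because $\zen(G)\leqslant H\leqslant T_1^2$.
\end{proof}

\begin{proposition}\label{prop:E6}
An admissible bijection exists if $\bG$ is of type $\type E_6$.
\end{proposition}
\begin{proof}
Let $(F',T',N')$ be either $(F,T,N)$ or $(F_1,T_1,N_1)$. Then $W':=N'/T'$ is $\bW$ or $\cen_\bW(w_0)$, the latter being of type $\type F_4$ and of index $45$. Fix a Sylow $2$-subgroup $P$ of $\cen_\bW(w_0)$, and note that $w_0\in P$. The reflection subgroups of type $\type D_5$ are the point stabilizers in a transitive action of $\bW$ with subdegrees $1,10,16$. So exactly one of them contains $P$. Let $\bL\geqslant\bT$ be the corresponding Levi subgroup, with Weyl group $\bW_\bL$.

Each member of $D$ permutes the roots as $1$ or $-w_0$. As $\dot w_0\in\bL$, it follows that $D$, $F$ and $F_1$ stabilize $\bL$, and that $F$ and $F_1$ agree on the torus $\bL/[\bL,\bL]$. Let $S$ be their common group of fixed points on this torus. It is a quotient of $T'$.

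By Lemma \ref{lem:parity}(a), the $P$-fixed points in $\bT^*$ are the elements of $\zen(\bL^*)$, and the nontrivial ones have stabilizer $\bW_\bL$. No two of them are conjugate, since $\bW_\bL$ is self-normalizing. Dually, each $W'$-orbit of odd length on $\irr(T')$ contains exactly one character $\la$ inflated from $S$, and $W'_\la=W'\cap\bW_\bL$ if $\la\neq1$. Extend $\la$ to $\hat\la\in\irr(N'_\la)$ by inflating along $\bL^{F'}\to S$ if $\la\neq1$, and trivially if $\la=1$. By Clifford theory, the members of $\irr_{2'}(N')$ are the pairwise distinct characters
\[\Ind_{N'_\la}^{N'}(\hat\la\eta),\qquad\la\in\irr(S),\quad\eta\in\irr_{2'}(W'_\la).\]

The group $W'_\la$ has type $\type E_6$ or $\type F_4$ if $\la=1$, and $\type D_5$ or $\type B_4$ otherwise. Each of these four Weyl groups has exactly eight characters of odd degree, all rational. The members of $D$ act on $\bW$ as conjugation by $1$ or by $w_0\in W'_\la$. So $\gal$ and $D$ act on the labels $(\la,\eta)$ only through $\la\in\irr(S)$. Diagonal automorphisms act trivially on $S$ and $\bW$, so they fix every label. The central character also depends only on $\la$. It therefore suffices to keep $\la$ and match the eight characters $\eta$ arbitrarily, using one matching for $\la=1$ and one for all $\la\neq1$.
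\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For odd $\ell$, this is Corollary \ref{cor:generic}. Let $\ell=2$. Type $\type C$ is Corollary \ref{cor:C}. The other types are covered by Corollary \ref{cor:five} when $q\equiv1\pmod4$, and by Propositions \ref{prop:minusone} and \ref{prop:E6} when $q\equiv3\pmod4$.
\end{proof}

\end{document}
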